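\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[all]{xy}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Hilb}[2]{{#1}\text{-}\mathrm{Hilb}(#2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

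\title[Contraction of binary curves]{A short proof of the contraction theorem between the McKay correspondences in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boissi\`ere and Sarti showed that the minimal resolution of a binary polyhedral singularity maps to a crepant resolution of the corresponding polyhedral singularity, and that this map contracts the curves of the binary representations to nodes. We give a short proof which needs no previous knowledge of the exceptional fibre in dimension three. Normality of the image follows from the uniqueness of integral curves of a vector field, and its intersection graph is given by one identity between characters.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\SO(3,\IR)$ be a finite group and $\tG\subset\SU(2)$ its inverse image under the double covering. By the McKay correspondence (\cite{McKay,GSV}), the exceptional curves $E(\rho)$ of the minimal resolution $\tpi:\cX\to\IC^2/\tG$ are indexed by the non-trivial irreducible representations $\rho$ of $\tG$. The element $-1\in\tG$ acts on an irreducible representation by a sign. The representation, and its curve, are called \emph{pure} if this sign is $+1$ and \emph{binary} otherwise. The quotient $\IC^2/\{\pm1\}$ is a $G$-invariant quadratic cone $K\subset\IC^3$, so $\IC^2/\tG=K/G$ is a surface in $\IC^3/G$. The purpose of this note is to give a short proof of the following theorem of Boissi\`ere and Sarti \cite[Theorem 1.1]{BS}, which settled a conjecture of Barth.

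\begin{theorem}\label{th:main}
There are a crepant resolution $\pi:\cW\to\IC^3/G$, a normal surface $\cY\subset\cW$ on which $\pi$ restricts to a partial resolution of $K/G$, and a resolution $\cS:\cX\to\cY$ over $K/G$, such that:
\begin{enumerate}
\item each pure curve $E(\rho)$ is mapped isomorphically onto a curve $C(\rho)$;
\item the binary curves are contracted to distinct ordinary nodes of $\cY$, and $\cS$ is an isomorphism outside these curves;
\item the exceptional locus of $\cY\to K/G$ is the union of the curves $C(\rho)$, and their intersection graph is the reduced McKay quiver of $G$ acting on $\IC^3$.
\end{enumerate}
\end{theorem}

As in \cite{BS}, the threefold $\cW$ is the Hilbert scheme of $G$-clusters, the map $\cS$ takes invariants under $\pm1$, and $\cY$ is its image:
$$
\xymatrix{\cX\ar@{->>}[r]^{\cS}\ar[d]_{\tpi}&\cY\ar@{^(->}[r]\ar[d]&\cW\ar[d]^{\pi}\\
\IC^2/\tG\ar@{=}[r]&K/G\ar@{^(->}[r]&\IC^3/G}
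$$
The idea of detecting the contracted curves by degrees of tautological bundles also comes from that paper. Apart from textbook facts we quote two results, both needed in \cite{BS} as well: $\cW$ is a crepant resolution (Bridgeland--King--Reid \cite{BKR}), and the classical correspondence which defines the curves $E(\rho)$ (Gonzalez-Sprinberg--Verdier \cite{GSV}).

The original proof rests in addition on the descriptions of all clusters supported at the origin, obtained group by group by Ito--Nakamura \cite{IN} and Gomi--Nakamura--Shinoda \cite{GNS1,GNS2}. The curves $C(\rho)$ and their intersection graph are taken from there. We use neither these descriptions, nor coinvariant algebras, nor tables of quivers, and the configuration in dimension three comes out as a consequence. The new step is a direct proof that $\cY$ is normal: $\cS$ preserves Poisson brackets, so a curve of singular points on $\cY$ would force $\cS$ to collapse a Hamiltonian trajectory on which it has finite fibres. Zariski's main theorem then determines $\cY$ completely.

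Later work offers other approaches to parts of the statement. Bryan--Gholampour \cite{BG}, relying on \cite{BS}, study $\cW$ through the function $q$ induced by the invariant quadratic form, which is also our main tool. Nolla de Celis--Sekiya \cite{NS} give explicit charts for the cyclic, dihedral and tetrahedral groups. Craw--Ito--Karmazyn \cite{CIK} study in general the morphisms obtained by forgetting tautological bundles. In the theory of compound Du Val singularities, normality can be deduced from a theorem of Reid \cite[Theorem 1.14]{Reid}, and intersection graphs are related to quivers through derived equivalences (Wemyss \cite{We}). None of these results is used here. The Jacobian bracket attached to $q$ is classical, and so is the study of singular loci by Hamiltonian vector fields (see for instance Kaledin \cite{Ka}).

Section \ref{s:setup} fixes the notation and states the two quoted results. In Section \ref{s:construction} we construct $\cS$ and restrict it to each exceptional curve. In Section \ref{s:image} we prove that $\cY$ is normal (Theorem \ref{th:normal}) and deduce Theorem \ref{th:main}. Section \ref{s:example} gives an example.

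\section{Groups, clusters and resolutions}\label{s:setup}

\subsection{The quadratic cone}

Set $\tau:=\{\pm1\}\subset\tG$, $A:=\IC[x,y]$ and $B:=\IC[a,b,c]$. Let $V=\IC^2$ be the natural representation of $\tG$, and identify the natural representation $U=\IC^3$ of $G$ with the symmetric square of $V$, so that the map
$$
\nu:\IC^2\to\IC^3,\qquad (x,y)\mapsto(x^2,y^2,xy)
$$
is equivariant. It induces a surjection $B\to A^\tau$ whose kernel is generated by the $G$-invariant polynomial
$$
q:=c^2-ab .
$$
Thus $K=\{q=0\}$, and $\IC^2/\tG=K/G$ is the closed subscheme of $\IC^3/G$ defined by $q$. We write $O$ for the image of the origin. Since $\tG$ acts freely on $\IC^2\setminus\{0\}$, the group $G$ acts freely on $K\setminus\{0\}$.

\subsection{McKay quivers}

For representations $M,N$ of $\tG$, put $\langle M,N\rangle:=\dim\Hom_{\tG}(M,N)$. The irreducible representations of $G$ are the pure ones. Following \cite[\S5]{BS}, the \emph{reduced McKay quiver} of $G$ is the graph whose vertices are the non-trivial pure representations, with an edge between $\rho\neq\rho'$ when $\langle U\otimes\rho,\rho'\rangle\neq0$. As $\bigwedge^2V$ is trivial, we have
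\begin{equation}\label{eq:CG}
V\cong V^\vee,\qquad V\otimes V\cong U\oplus\IC .
\end{equation}

\subsection{The resolution in dimension three}

A \emph{family of $G$-clusters} over a scheme $T$ is a quotient of $\cO_T\otimes_\IC B$ by a $G$-stable ideal, which is locally free over $\cO_T$ and whose fibres are the regular representation of $G$. Such families are classified by a quasi-projective scheme $\cW:=\Hilb{G}{\IC^3}$, with universal family $\cT$. Sending a cluster to the orbit which supports it defines a projective morphism $\pi:\cW\to\IC^3/G$, which is an isomorphism over the set of free orbits.

\begin{theorem}[{\cite[Theorem 1.2]{BKR}}]\label{th:BKR}
The scheme $\cW$ is smooth and irreducible, and $\pi$ is a crepant resolution.
\end{theorem}

Crepancy means that the invariant form $da\wedge db\wedge dc$ induces a nowhere vanishing $3$-form $\Omega$ on $\cW$. We regard $q$ as a function on $\cW$ through $\pi$.

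\subsection{The resolution in dimension two}

The exceptional set $E$ of $\tpi$ is a connected union of smooth rational $(-2)$-curves, any two of which have intersection number $0$ or $1$. The resolution is crepant, so $2\,dx\wedge dy$ induces a nowhere vanishing $2$-form $\omega$ on $\cX$. Consider the sheaf of algebras
$$
\cR:=(\cO_\cX\otimes_{A^{\tG}}A)/\text{torsion}=\bigoplus_{\rho}\cR_\rho\otimes\rho,
\qquad \cR_\rho:=\sHom_{\tG}(\rho,\cR),
$$
where $\rho$ runs over the irreducible representations of $\tG$. The trivial representation contributes $\cO_\cX$. The geometric McKay correspondence is the following statement.

\begin{theorem}[{\cite{GSV}, see also \cite{AV}}]\label{th:GSV}
The sheaves $\cR_\rho$ are locally free. There is a bijection $\rho\mapsto E(\rho)$ from the non-trivial irreducible representations of $\tG$ to the components of $E$ such that:
\begin{itemize}
\item $\cR_\rho$ has degree $1$ on $E(\rho)$ and degree $0$ on the other components;
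\item $E(\rho)\cdot E(\rho')=\langle V\otimes\rho,\rho'\rangle$ for $\rho\neq\rho'$.
\end{itemize}
\end{theorem}

Tensoring by $V$ reverses the sign by which $-1$ acts. In particular, \emph{the binary curves are pairwise disjoint}.

\section{Construction of the morphism}\label{s:construction}

\begin{proposition}\label{prop:map}
There is a projective morphism $\cS:\cX\to\cW$ with $\cS^*\cT=\cR^\tau$ and $\pi\circ\cS=\tpi$. Its restriction to $\cX\setminus E$ is an embedding.
\end{proposition}

\begin{proof}
The algebra $\cR^\tau$ is a quotient of $\cO_\cX\otimes_\IC A^\tau$, hence of $\cO_\cX\otimes_\IC B$. It is locally free, being a direct summand of $\cR$. At a point $p\notin E$, its fibre is the ring of functions on the free $G$-orbit $\tpi(p)\in K/G$. The isotypical summands have constant rank, so every fibre is the regular representation. Thus $\cR^\tau$ is a family of $G$-clusters, and we let $\cS$ be its classifying morphism.

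The equality $\pi\circ\cS=\tpi$ holds outside $E$, hence everywhere. Since $\tpi:\cX\to\IC^3/G$ is projective and is an embedding on $\cX\setminus E$, and since $\pi$ is separated, $\cS$ has the same two properties.
\end{proof}

\begin{proposition}\label{prop:curves}
The map $\cS$ is constant on each binary curve, and is a closed embedding on each pure curve.
\end{proposition}

\begin{proof}
$\diamond$ On a binary curve, the bundle $\cR^\tau=\bigoplus_{\rho\text{ pure}}\cR_\rho\otimes\rho$ is globally generated of degree $0$, hence trivial. A map from $\cO_{\IP^1}\otimes B$ to a trivial bundle is constant, so all points of the curve define the same cluster.

$\diamond$ Let $E(\rho)$ be pure. The bundle $\cT_\rho:=\sHom_G(\rho,\cT)$ is globally generated, because $\cT$ is. So $\det\cT_\rho$ defines a morphism $\varphi:\cW\to\IP^N$. The pull-back of $\cO(1)$ by $\varphi\circ\cS$ is $\det\cR_\rho$, which has degree $1$ on $E(\rho)$. Therefore $\varphi\circ\cS$ embeds $E(\rho)$ as a line, and so $\cS$ embeds $E(\rho)$.
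\end{proof}

Let $\cY:=\cS(\cX)$, with its reduced structure. By Proposition \ref{prop:map}, it is a closed irreducible surface in $\cW$, and both maps $\cX\to\cY\to K/G$ are projective and birational. For a pure curve $E(\rho)$, set $C(\rho):=\cS(E(\rho))$.

\section{The image and its exceptional curves}\label{s:image}

For holomorphic functions $g,h$ on an open subset of $\cW$, and $u,v$ on an open subset of $\cX$, define brackets by
$$
\{g,h\}\,\Omega=dq\wedge dg\wedge dh,\qquad \{u,v\}\,\omega=du\wedge dv .
$$
These are holomorphic functions, since $\Omega$ and $\omega$ vanish nowhere.

\begin{lemma}\label{lem:bracket}
One has $\{g,h\}\circ\cS=\{g\circ\cS,h\circ\cS\}$.
\end{lemma}

\begin{proof}
By continuity it is enough to work near a point outside $E$. There $(x,y)$ and $(a,b,c)$ are local coordinates on $\cX$ and $\cW$, in which $\cS$ is the map $\nu$. By the chain rule we may take $g,h$ among $a,b,c$, and we compare:
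\begin{align*}
\{a,b\}&=2c, & \{b,c\}&=-b, & \{c,a\}&=-a,\\
\{x^2,y^2\}&=2xy, & \{y^2,xy\}&=-y^2, & \{xy,x^2\}&=-x^2. \qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{th:normal}
If $p\in\cX$ lies on no binary curve, then $dq\neq0$ at $\cS(p)$. Consequently, the surface $\cY$ is normal.
\end{theorem}

\begin{proof}
Let $\cX'\subset\cX$ be the complement of the binary curves. It is covered by $\cX\setminus E$ and the finitely many pure curves, and $\cS$ is an embedding on each of these sets. So $\cS|_{\cX'}$ has finite fibres, and its differential at $p$ is not zero.

Choose a function $g$ near $\cS(p)$ such that $d(g\circ\cS)\neq0$ at $p$, and consider the holomorphic vector fields
$$
\xi:=\{g,\cdot\}\quad\text{near }\cS(p),\qquad \eta:=\{g\circ\cS,\cdot\}\quad\text{near }p .
$$
By the choice of $g$ we have $\eta(p)\neq0$, so the local integral curve $\gamma$ of $\eta$ through $p$ is a non-constant curve in $\cX'$. By Lemma \ref{lem:bracket}, $\cS\circ\gamma$ is an integral curve of $\xi$. If $dq$ vanished at $\cS(p)$, so would $\xi$, and $\cS\circ\gamma$ would be constant by uniqueness of integral curves. This is impossible because $\cS|_{\cX'}$ has finite fibres.

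Near each point of $\cS(\cX')$, the equation $q=0$ therefore defines a smooth surface. This surface contains $\cY$, so it coincides locally with $\cY$. The rest of $\cY$ is finite by Proposition \ref{prop:curves}. Hence $\cY$ is a hypersurface with isolated singularities in a smooth threefold, and it is normal by Serre's criterion (\cite[II.8.23]{H}).
\end{proof}

Assertion (1) of Theorem \ref{th:main} is contained in Proposition \ref{prop:curves}. The next two corollaries give assertions (2) and (3), and so complete the proof.

\begin{corollary}\label{cor:nodes}
The map $\cS:\cX\to\cY$ contracts the binary curves to distinct ordinary nodes, and is an isomorphism outside these curves.
\end{corollary}

\begin{proof}
Since $\cY$ is normal, Zariski's main theorem (\cite[III.11.4]{H}) shows that the fibres of $\cS$ are connected, and $\cS$ is an isomorphism over the open set where they are finite. Each fibre is a disjoint union of binary curves and of finitely many points of $\cX'$, so it is a single binary curve or a single point. Finally, a normal surface singularity resolved by one smooth rational $(-2)$-curve is an ordinary node (\cite[III.7]{BHPV}).
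\end{proof}

\begin{corollary}\label{cor:graph}
The exceptional locus of $\cY\to K/G$ is the union of the curves $C(\rho)$. For $\rho\neq\rho'$, the curves $C(\rho)$ and $C(\rho')$ have exactly $\langle U\otimes\rho,\rho'\rangle$ points in common.
\end{corollary}

\begin{proof}
If $G$ is trivial, then $\cY=K$ and there is nothing to prove. Otherwise there is a pure curve. Since $E$ is connected and the binary curves are disjoint, each binary curve then meets a pure one. So the exceptional locus is $\cS(E)=\bigcup_\rho C(\rho)$.

The pure curves $E(\rho)$ and $E(\rho')$ are disjoint, because all irreducible summands of $V\otimes\rho$ are binary. By Corollary \ref{cor:nodes}, the common points of their images correspond to the binary curves meeting both. By Theorem \ref{th:GSV} and \eqref{eq:CG}, the number of these curves is
\begin{align*}
\sum_{\beta\text{ binary}}\langle V\otimes\rho,\beta\rangle\,\langle V\otimes\rho',\beta\rangle
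&=\langle V\otimes\rho,V\otimes\rho'\rangle\\
&=\langle V\otimes V\otimes\rho,\rho'\rangle=\langle U\otimes\rho,\rho'\rangle. \qedhere
\end{align*}
\end{proof}

The following remarks are not needed for Theorem \ref{th:main}. They compare our objects with those of \cite{BS,GNS2,IN}.

\begin{remark}
The surface $\cY$ is the whole divisor $\{q=0\}=\pi^{-1}(K/G)$. Indeed, this divisor is connected, since $\pi$ is proper with connected fibres. If it had other components, one of them would meet $\cY$ along a curve. Then $dq$ would vanish on that curve, against Theorem \ref{th:normal}. For $G\neq\{1\}$, it follows that $\pi^{-1}(O)_{\mathrm{red}}=\bigcup_\rho C(\rho)$. We thus recover, for all groups at once, the configuration found in \cite{GNS1,GNS2}.
\end{remark}

\begin{remark}\label{rk:labels}
The family $\cR$ identifies $\cX$ with $\Hilb{\tG}{\IC^2}$, as both are minimal resolutions of $\IC^2/\tG$. Then $\cS$ sends an ideal of $A$ to its inverse image in $B$, so it is the map of \cite{BS}. The labels of the curves also agree. In \cite{BS,GNS2,IN}, the irreducible curve labelled by $\rho$ consists of the cluster ideals $J$ supported at the origin for which $\rho$ occurs in $J/(\fm J+\fn)$. Here $\fm$ is the ideal of the origin, and $\fn$ is generated by the invariants in $\fm$.

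Let $J\neq J'$ be two points of our $E(\rho)$, or of our $C(\rho)$. For $\rho'\neq\rho$ the bundle $\cR_{\rho'}$ is trivial on $E(\rho)$, so $J$ and $J'$ have the same $\rho'$-isotypical part. Hence $M:=J/(J\cap J')$ is a non-zero $\rho$-isotypical module of finite length, supported at the origin. Since $\fn\subset J\cap J'$, the non-zero module $M/\fm M$ is a quotient of $J/(\fm J+\fn)$. So our curve is contained in the curve labelled by $\rho$ in those papers, and is therefore equal to it.
\end{remark}

\section{Example: the Klein four-group}\label{s:example}

Let $\tG$ be the quaternion group of order $8$. Its only binary representation is $V$, and the curve $E(V)$ meets the three pure curves $E(\chi_1),E(\chi_2),E(\chi_3)$. Choose coordinates $z_1,z_2,z_3$ on $\IC^3$ such that $G$ acts on $z_i$ by $\chi_i$ and $q=z_1^2+z_2^2+z_3^2$. The clusters with basis $1,z_1,z_2,z_3$ form an open subset $\IC^3\subset\cW$ with coordinates $u_1,u_2,u_3$, and have equations
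$$
z_jz_k=u_iz_i,\qquad z_i^2=u_ju_k\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
$$
In this chart
$$
q=u_1u_2+u_2u_3+u_3u_1 .
$$
So $\cY$ has an ordinary node at the origin, which is the image of $E(V)$, and $dq$ vanishes nowhere else. The curve $C(\chi_i)$ is the closure of the $u_i$-axis. The three curves pass through the node, and their intersection graph is a triangle, in accordance with $U\otimes\chi_i\cong\IC\oplus\chi_j\oplus\chi_k$.

\begin{thebibliography}{99}

\bibitem{AV} M.~Artin and J.-L.~Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. \textbf{270} (1985), 79--82.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BS} S.~Boissi\`ere and A.~Sarti, \emph{Contraction of excess fibres between the McKay correspondences in dimensions two and three}, Ann. Inst. Fourier \textbf{57} (2007), 1839--1861. We refer to the version arXiv:math/0504360.

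\bibitem{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem{BG} J.~Bryan and A.~Gholampour, \emph{The quantum McKay correspondence for polyhedral singularities}, Invent. Math. \textbf{178} (2009), 655--681.

\bibitem{CIK} A.~Craw, Y.~Ito and J.~Karmazyn, \emph{Multigraded linear series and recollement}, arXiv:1701.01679.

\bibitem{GNS1} Y.~Gomi, I.~Nakamura and K.~Shinoda, \emph{Hilbert schemes of $G$-orbits in dimension three}, Asian J. Math. \textbf{4} (2000), 51--70.

\bibitem{GNS2} Y.~Gomi, I.~Nakamura and K.~Shinoda, \emph{Coinvariant algebras of finite subgroups of $\mathrm{SL}(3,\IC)$}, Canad. J. Math. \textbf{56} (2004), 495--528.

\bibitem{GSV} G.~Gonzalez-Sprinberg and J.-L.~Verdier, \emph{Construction g\'eom\'etrique de la correspondance de McKay}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 409--449.

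\bibitem{H} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{IN} Y.~Ito and I.~Nakamura, \emph{McKay correspondence and Hilbert schemes}, Proc. Japan Acad. Ser. A \textbf{72} (1996), 135--138.

\bibitem{Ka} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.

\bibitem{McKay} J.~McKay, \emph{Graphs, singularities, and finite groups}, Proc. Sympos. Pure Math. \textbf{37} (1980), 183--186.

\bibitem{NS} \'A.~Nolla de Celis and Y.~Sekiya, \emph{Flops and mutations for crepant resolutions of polyhedral singularities}, arXiv:1108.2352.

\bibitem{Reid} M.~Reid, \emph{Minimal models of canonical $3$-folds}, Adv. Stud. Pure Math. \textbf{1} (1983), 131--180.

\bibitem{We} M.~Wemyss, \emph{Flops and clusters in the homological minimal model programme}, Invent. Math. \textbf{211} (2018), 435--521.

\end{thebibliography}

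\end{document}
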